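\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\fv}{\operatorname{fvs}}

\title{Acyclic feedback vertex sets in planar oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumann-Lara conjectured that every planar oriented graph can be partitioned into two acyclic sets, that is, has a feedback vertex set which is itself acyclic. We do not decide this conjecture, but we show that three natural strengthenings of it are false. Our main tool is a planar oriented graph with an arc whose ends can lie in the same part only if that part contains a directed path of length four parallel to the arc. First, there is a planar oriented graph in which no acyclic feedback vertex set is bipartite, so the conjecture and the Four Color Theorem cannot always be satisfied by the same partition. Second, there are arbitrarily large planar oriented graphs on $n$ vertices in which every acyclic feedback vertex set contains an undirected cycle longer than $\frac{n}{224}$, whereas for digirth at least 4 one can avoid all cycles longer than 3. Finally, the conjecture fails if two digons are allowed, while allowing one digon gives an equivalent statement.
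\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and have no loops or parallel arcs. A \emph{digon} is a directed cycle of length 2, and an \emph{oriented graph} is a digraph with no digon. The \emph{digirth} is the minimum length of a directed cycle. A set of vertices is \emph{acyclic} if it contains no directed cycle, and its complement is then a \emph{feedback vertex set}. We write $\fv(G)$ for the minimum size of such a set. The word \emph{cycle}, without the adjective \emph{directed}, always refers to the underlying undirected graph.

Albertson and Berman~\cite{AB} conjectured that every planar graph on $n$ vertices has an induced forest on $\frac n2$ vertices. This was disproved in 2026~\cite{CGJ,Jung,Mak}. Albertson's weaker question for oriented graphs, whether $\fv(G)\le\frac n2$ always holds, remains open. Dreyer~\cite{D} recently proved $\fv(G)\le\frac{5n-6}{9}$, and Knauer, Valicov and Wenger~\cite{KVW} gave examples with $\fv(G)=\frac{n-1}{2}$. A positive answer would follow from the central conjecture of the area.

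\begin{conjecture}[Neumann-Lara, 1985~\cite{NL}]\label{conj:NL}
The vertex set of every planar oriented graph is the union of two disjoint acyclic sets.
\end{conjecture}

We call such a partition a \emph{dicoloring}, and its two classes \emph{red} and \emph{blue}. The classes of dicolorings are exactly the acyclic feedback vertex sets.

The main positive results on Conjecture~\ref{conj:NL} come from partitions in which each class has very few undirected cycles. Li and Mohar~\cite{LM} proved the conjecture for digirth at least 4. Their theorem also follows from the next statement, which does not involve the orientation.

\begin{theorem}[Thomassen, 1995~\cite{Th}; see also~\cite{KRU}]\label{thm:thomassen}
The vertices of every planar graph can be partitioned into two sets, neither of which contains a cycle of length at least 4.
\end{theorem}

For Eulerian triangulations, the recently announced proof of Barnette's conjecture~\cite{OAI} gives a partition into two forests. For all planar graphs, the Four Color Theorem gives a partition into two bipartite sets. Kaiser and \v{S}krekovski~\cite{KS} showed that one can instead avoid all monochromatic cycles of lengths 3 and 4, but not all those of lengths 3, 4 and 5.

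One may therefore hope to prove Conjecture~\ref{conj:NL} by refining one of these partitions. For example, one could look for a dicoloring whose classes are bipartite, or whose classes have only short cycles. Since only directed cycles are forbidden, the classical counterexamples to partitions into two forests do not by themselves rule this out. We show that both are impossible.

These results fall short of settling Conjecture~\ref{conj:NL} or Albertson's question, and they do not improve the upper bound on $\fv(G)$. They determine some of the structure that a proof of the conjecture has to allow.

Our constructions use two known ingredients. The first is the dual of Tutte's non-Hamiltonian fragment~\cite{Tu}, which was used for undirected and signed coloring problems by Wegner~\cite{W} and by Kardo\v{s} and Narboni~\cite{KN}. The second is an octahedral gadget that prevents a triangle from being monochromatic, an idea used by Steiner~\cite{St}. The closest negative result for digraphs that we know is due to Knauer and Valicov~\cite{KV}, who used the Petersen graph to refute a nonplanar generalization of the dual form of Conjecture~\ref{conj:NL}. Our additional ingredient is a gadget for quadrilateral faces (Lemma~\ref{lem:cell}). It replaces undirected 4-cycle constraints by directed ones while leaving two sides of the quadrilateral free to be oriented in either way.

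\section{Contributions}

To \emph{glue} two oriented graphs along prescribed arcs is to take their disjoint union and identify these arcs, tail with tail and head with head. Gluing two planar oriented graphs gives a planar oriented graph.

To \emph{guard} a triangular face $abc$ of a plane digraph, insert three vertices $a',b',c'$ into it. Join $c'$ to $a,b$, join $a'$ to $b,c$, and join $b'$ to $c,a$. Orient these six edges so that $abc'$, $bca'$ and $cab'$ are directed triangles. Finally, add a directed triangle on $a',b',c'$. This operation preserves planarity, creates no digon, and is possible for every orientation of $abc$.

\begin{fact}\label{fact:guard}
A guarded triangle is not monochromatic in any dicoloring.
\end{fact}

Indeed, if $a,b,c$ were red, then $a',b',c'$ would all be blue and would form a blue directed triangle.

\begin{theorem}\label{thm:main}
There is a planar oriented graph $H$ on 114 vertices, with an arc $vu$ and a directed path $P$ of length 4 from $v$ to $u$, such that the following hold.
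\begin{enumerate}
\item[(i)] In every dicoloring of $H$ in which $u$ and $v$ have the same color, the path $P$ is monochromatic.
\item[(ii)] Every coloring of $\{u,v\}$ extends to a dicoloring of $H$.
\end{enumerate}
\end{theorem}

We call $vu$ the \emph{root} of $H$. Since the arcs of $P$ are monochromatic whenever the root is, Theorem~\ref{thm:main} can be iterated. This shows that no analogue of Theorem~\ref{thm:thomassen} holds for dicolorings, even with a sublinear bound on the cycle length.

\begin{corollary}\label{cor:long}
For every $k\ge1$ there is a planar oriented graph $G_k$ on $n=16+224(4^k-1)$ vertices that has a dicoloring, and in which every acyclic feedback vertex set contains cycles of all the lengths
\[
5,\ 8,\ 11,\ \ldots,\ 4^k+1 .
\]
In particular, every such set contains a cycle of length greater than $\frac{n}{224}$.
\end{corollary}

\begin{proof}
Let $H_0$ be a single arc, which is its root. Obtain $H_{k+1}$ from $H$ by gluing a copy of $H_k$, along its root, onto each of the four arcs of $P$. The root of $H_{k+1}$ is the root of $H$. If $H_k$ has $n_k$ vertices, then $n_{k+1}-2=112+4(n_k-2)$. Hence
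\[
n_k-2=\tfrac{112}{3}(4^k-1).
\]

We claim that if the root $vu$ of $H_k$ is monochromatic in a dicoloring, then there are monochromatic directed paths from $v$ to $u$ of all the lengths $1,4,7,\ldots,4^k$. This is clear for $k=0$. In $H_{k+1}$ the root gives length 1, and $P$ is monochromatic by Theorem~\ref{thm:main}(i). By induction, each arc of $P$ can be replaced, inside its own copy of $H_k$, by a monochromatic directed path of any length in $\{1,4,\ldots,4^k\}$. The sums of four such lengths are exactly $4,7,\ldots,4^{k+1}$. This proves the claim.

Take any orientation of a plane $K_4$ and guard its four faces. Then glue a copy of $H_k$, along its root, onto each of the six arcs of $K_4$. The resulting graph $G_k$ has $16+6(n_k-2)=16+224(4^k-1)$ vertices.

By Fact~\ref{fact:guard}, every dicoloring gives two vertices of $K_4$ to each class. Thus each class contains the root of a copy of $H_k$. Together with this root, the paths of lengths $4,7,\ldots,4^k$ give the required cycles. The last assertion follows from $n<224\cdot4^k$.

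It remains to see that $G_k$ has a dicoloring. Suppose that two oriented graphs are glued along an arc $xy$, and that they have dicolorings agreeing on $x$ and $y$. Then the combined coloring is a dicoloring. Otherwise, a monochromatic directed cycle would contain a directed path from $y$ to $x$ lying in one of the two graphs. With the arc $xy$, this path would form a monochromatic directed cycle in that graph.

By this observation, Theorem~\ref{thm:main}(ii) and induction, every coloring of the ends of the root extends to a dicoloring of $H_k$. Now color two vertices of $K_4$ red and two blue. Extend the coloring to the guards by Lemma~\ref{lem:extend}(a) below, and then to the six copies of $H_k$.
\end{proof}

The Four Color Theorem is equivalent to the existence of a partition of every planar graph into two sets with no odd cycle. Conjecture~\ref{conj:NL} asks for two sets with no directed cycle. These two requirements cannot be imposed together.

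\begin{corollary}\label{cor:fourcolor}
There is a planar oriented graph in which no acyclic feedback vertex set induces a bipartite graph. In particular, it has no proper 4-coloring $V_1,V_2,V_3,V_4$ in which $V_1\cup V_2$ and $V_3\cup V_4$ are both acyclic.
\end{corollary}

\begin{proof}
Every acyclic feedback vertex set of $G_1$ contains a 5-cycle.
\end{proof}

The hypothesis of Conjecture~\ref{conj:NL} cannot be dropped, since a triangle of three digons has no dicoloring. The mechanism behind Theorem~\ref{thm:main}, with the root contracted, shows that two digons already suffice. If the conjecture is true, this number is optimal.

\begin{proposition}\label{prop:digons}
There is a planar digraph on 37 vertices, with exactly two digons, that has no dicoloring. On the other hand, Conjecture~\ref{conj:NL} is equivalent to the assertion that every planar digraph with at most one digon has a dicoloring.
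\end{proposition}

\begin{proof}
Take a 5-cycle $c_1c_2c_3c_4c_5$ and two vertices $r,w$, one on each side of the cycle and each adjacent to all its vertices. Use the arcs
\[
r\to c_i\to w\quad(i=1,2),\qquad w\to c_j\to r\quad(j=3,4).
\]
Replace $c_1c_2$ and $c_3c_4$ by digons, orient the other edges arbitrarily, and guard the ten triangular faces.

Suppose that this digraph has a dicoloring. If $r$ and $w$ have different colors, then Fact~\ref{fact:guard} implies that no edge of the 5-cycle is monochromatic. This is impossible, so we may assume that $r$ and $w$ are red. Each digon contains a red vertex. Hence there are $i\in\{1,2\}$ and $j\in\{3,4\}$ such that $r\to c_i\to w\to c_j\to r$ is a red directed cycle, a contradiction.

For the equivalence, one implication is immediate. For the other, let $D$ be a planar digraph with no dicoloring whose only digon is $\{xy,yx\}$. Let $D'$ be obtained by deleting $yx$. In every dicoloring of $D'$, the vertices $x$ and $y$ have the same color, since otherwise it would be a dicoloring of $D$. Glue a copy of $D'$, along $xy$, onto each arc of a directed triangle. In any dicoloring of this planar oriented graph the triangle would be monochromatic. Thus Conjecture~\ref{conj:NL} would be false.
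\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first build a gadget that prevents two opposite sides of a quadrilateral from both being monochromatic. We then place two copies of it on the two sides of the root.

\subsection{Opposite sides of a quadrilateral}

Let $abcd$ be a face of a plane oriented graph in which $ab$ and $cd$ are arcs. The sides $bc$ and $da$ may have either orientation. To \emph{fill} this face, insert five vertices $p,q,r,s,o$ and add the two directed cycles
\[
a\to p\to b\to q\to c\to r\to d\to s\to a
\qquad\text{and}\qquad
p\to q\to r\to s\to p,
\]
together with arcs from $o$ to each of $p,q,r,s$. This divides the quadrilateral into twelve triangular faces:
\[
abp,\ bcq,\ cdr,\ das;\qquad
bpq,\ cqr,\ drs,\ asp;\qquad
opq,\ oqr,\ ors,\ osp.
\]

\begin{lemma}\label{lem:cell}
Consider a dicoloring in which none of these twelve triangles is monochromatic. If $a$ and $b$ have the same color, then $c$ and $d$ have different colors.
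\end{lemma}

\begin{proof}
Assume that $a$ and $b$ are red. The triangle $abp$ shows that $p$ is blue.

Suppose that $c$ and $d$ are red. The triangles $bcq$, $cdr$ and $das$ show that $q,r,s$ are blue. Then $p\to q\to r\to s\to p$ is a blue directed cycle, a contradiction.

Suppose that $c$ and $d$ are blue. The triangle $cdr$ shows that $r$ is red. If $q$ and $s$ have different colors, then the cycle $pqrs$ has both a red edge and a blue edge. One of these edges forms a monochromatic triangle with $o$, which is excluded. Hence $q$ and $s$ have the same color. If they are red, then
\[
a\to b\to q\to r\to s\to a
\]
is a red directed cycle. If they are blue, then
\[
c\to d\to s\to p\to q\to c
\]
is a blue directed cycle. Both cases are impossible.
\end{proof}

The next lemma is used only to construct dicolorings. It concerns the underlying undirected graphs.

\begin{lemma}\label{lem:extend}
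The following extensions exist.
\begin{enumerate}
\item[(a)] A non-monochromatic coloring of a triangle extends to its guard without creating a monochromatic cycle.
\item[(b)] A coloring of a quadrilateral with exactly three vertices of one color extends to its filling without creating a monochromatic cycle.
\item[(c)] If $a,c$ are blue and $b,d$ are red, the coloring extends to the filling so that the new monochromatic edges form one blue path from $a$ to $c$ and two pendant red edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), by symmetry let $a,b$ be red and $c$ blue. Color $a'$ red and $b',c'$ blue. The new monochromatic edges form the pendant paths $ba'$ and $cb'c'$.

For (b), by symmetry let $a,b,d$ be red and $c$ blue. Color $q,o$ red and $p,r,s$ blue. The new monochromatic edges form the pendant paths $bqo$ and $crsp$.

For (c), color $p,r,o$ blue and $q,s$ red. The new monochromatic edges form the path $aporc$ and the pendant edges $bq$ and $ds$.
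\end{proof}

\subsection{Construction of $H$}

Draw a hexagon $u\,x_1\,x_2\,v\,y_2\,y_1$ on the sphere, and draw the edge $uv$ on one side of it. On the other side, draw the chord $x_2y_2$, a vertex $w$ adjacent to $x_1,x_2,y_2,y_1$, and a vertex $z$ adjacent to $u,x_1,w,y_1$. Orient the sixteen edges as in Table~\ref{tab:arcs}, and call the resulting graph $S$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Root & $v\to u$\\
Directed 4-cycle & $u\to x_1\to w\to y_1\to u$\\
Path from $v$ to $w$ & $v\to x_2\to w$\\
Path from $w$ to $v$ & $w\to y_2\to v$\\
Sides opposite to the root & $x_1\to x_2$,\quad $y_1\to y_2$\\
Remaining arcs & $x_2\to y_2$, and from $z$ to $u,x_1,w,y_1$\\
\hline
\end{tabular}
\caption{The arcs of $S$.}\label{tab:arcs}
\end{table}

The graph $S$ has eight triangular faces,
\[
ux_1z,\quad x_1wz,\quad wy_1z,\quad y_1uz,\quad
wx_1x_2,\quad wx_2y_2,\quad wy_2y_1,\quad vx_2y_2,
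\]
and two quadrilateral faces, $vux_1x_2$ and $vuy_1y_2$. Fill the first quadrilateral with $(a,b,c,d)=(v,u,x_1,x_2)$ and the second with $(a,b,c,d)=(v,u,y_1,y_2)$. In both cases $ab$ and $cd$ are arcs, as required.

We obtain an oriented triangulation with 18 vertices and 32 faces. Let $H$ be obtained by guarding all 32 faces. Then $H$ is a planar oriented graph on $18+3\cdot32=114$ vertices. Let $P$ be the directed path
\[
v\to x_2\to w\to y_1\to u.
\]

\subsection{End of the proof of Theorem~\ref{thm:main}}

We first prove (i). Consider a dicoloring of $H$ in which $u$ and $v$ are red. By Fact~\ref{fact:guard}, none of the 32 guarded triangles is monochromatic. By Lemma~\ref{lem:cell}, the vertices $x_1,x_2$ have different colors, and so do $y_1,y_2$. The triangle $vx_2y_2$ shows that $x_2$ and $y_2$ are not both red. There remain three cases.

If $x_2$ and $y_2$ are both blue, then $x_1$ and $y_1$ are red. The triangle $wx_2y_2$ shows that $w$ is red. Hence $u\to x_1\to w\to y_1\to u$ is a red directed cycle, a contradiction.

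If $x_2$ is blue and $y_2$ is red, then $x_1$ is red and $y_1$ is blue. The triangle $ux_1z$ shows that $z$ is blue, and the triangle $wy_1z$ then shows that $w$ is red. Hence $v\to u\to x_1\to w\to y_2\to v$ is a red directed cycle, a contradiction.

Therefore $x_2$ is red and $y_2$ is blue, so $x_1$ is blue and $y_1$ is red. The triangle $y_1uz$ shows that $z$ is blue, and the triangle $x_1wz$ then shows that $w$ is red. Thus all five vertices of $P$ are red, which proves (i).

We now prove (ii). Up to exchanging the colors, there are two colorings of $\{u,v\}$.

If both vertices are red, color $x_2,w,y_1$ red and $x_1,y_2,z$ blue. The only monochromatic cycle of $S$ is formed by $P$ and the root. It is not directed, because both of its arcs at $v$ leave $v$. Each quadrilateral has exactly three red vertices, so Lemma~\ref{lem:extend}(b) extends the coloring to both fillings without creating a monochromatic cycle.

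If $u$ is red and $v$ is blue, color $z,w,y_2$ red and $x_1,x_2,y_1$ blue. In $S$, the red vertices induce the path $uzwy_2$. The blue vertices induce the path $x_1x_2v$ and the isolated vertex $y_1$. Apply Lemma~\ref{lem:extend}(b) to $vux_1x_2$ and Lemma~\ref{lem:extend}(c) to $vuy_1y_2$. The new blue path joins $v$ to $y_1$, which were in different blue components. Hence there is no monochromatic cycle.

In both cases none of the 32 triangles is monochromatic. Lemma~\ref{lem:extend}(a) therefore extends the coloring to all the guards without creating a monochromatic cycle. This gives a dicoloring of $H$ and proves (ii). \qed

\section{Conclusion}

Corollaries~\ref{cor:long} and~\ref{cor:fourcolor} show that a proof of Conjecture~\ref{conj:NL} must allow both classes to contain odd cycles, and cycles through a constant fraction of all vertices. Proposition~\ref{prop:digons} shows that an inductive hypothesis cannot require two arbitrary edges to have ends of different colors, although it can require this of one edge at no cost.

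The graph $H$ is close to giving a counterexample. If its root is monochromatic, exactly one coloring of $S$ survives, and it survives because $P$ is parallel to the root. Suppose that some planar oriented graph forced a monochromatic directed path in the opposite direction, from $u$ to $v$. Its root could then never be monochromatic, and three copies glued onto the edges of a triangle would disprove Conjecture~\ref{conj:NL}.

No reorientation of $S$ excludes all three cases of our proof by the same cycles. If the 5-cycles $vux_1wy_2$ and $vuy_1wx_2$ are both directed, then $ux_1w$ and $uy_1w$ are directed in the same sense, so the 4-cycle $ux_1wy_1$ is not directed. The proof does show that a stronger version of Lemma~\ref{lem:cell} would suffice. It would be enough to fill a quadrilateral formed by two directed paths of length 2 with the same origin so that, in every dicoloring, no two opposite sides are both monochromatic. Such a gadget could replace $z$, allowing both 5-cycles to be directed. We do not know whether it exists.

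\end{document}
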